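\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\DD}{\mathbb D}
\newcommand{\FF}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Vh}{\widehat V}
\newcommand{\del}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Periodic monopoles and flags of finite energy}
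\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mochizuki's correspondence between periodic
monopoles of GCK-type and polystable parabolic difference modules of
degree $0$. The rank, the twistor parameter and the Dirac type
singularities are arbitrary. The asymptotic analysis at infinity is
replaced by the Chern--Weil formula and the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Periodic monopoles}

Fix $T>0$. Let $\M=(\R/T\Z)\times\C$, with coordinates $(t,w)$ and metric
$dt^2+|dw|^2$, and put $r=|w|$. Let $Z\subset\M$ be finite. A monopole on
$\M\setminus Z$ consists of a Hermitian bundle $(E,h)$, a unitary connection
$\nabla$ and a skew-Hermitian endomorphism $\phi$ with
$F(\nabla)=*\nabla\phi$. It is of \emph{GCK-type} if its singularities are of
Dirac type (\S\ref{ss:quoted}) and
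\[
 F(\nabla)\to0,\qquad \phi=O(\log r)\qquad(r\to\infty).
\]
Our purpose is to give a simpler proof of their classification.

\subsection{Earlier work}

Cherkis and Kapustin \cite{CK} introduced these monopoles under genericity
assumptions. Charbonneau and Hurtubise \cite{CH} classified singular
monopoles on the product of a circle and a compact Riemann surface. On $\M$
the classification is due to Mochizuki \cite{M}, who took Simpson's theory of
tame harmonic bundles \cite{S2} as a model. We know of no other proof.

Most of that proof concerns infinity. The spectral decomposition of the
monodromy is shown to be orthogonal up to exponentially small errors, in two
stages, the second adapted from doubly periodic instantons \cite{Mdp}. This
reduces the monopole to approximate solutions of the Hitchin equation, to
which the estimates of \cite{S2,Mwild} are extended. The resulting curvature
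decay allows one to apply the prolongation theorem for acceptable bundles
\cite{CG,S2}. The existence part also depends on the companion paper
\cite{Mas}. None of these results is used below.

\subsection{Filtered bundles}\label{ss:def}

We recall the algebraic objects of \cite{M}. Fix $\lambda\in\C$, and put
\[
 \tau=t+\Im(\lambda\bar w),\quad y=w+2i\lambda t+\lambda^2\bar w,\quad
 x=y-2i\lambda\tau=(1+|\lambda|^2)w,\quad \varrho=2i\lambda T .
\]
Then $(\tau,y)$ are coordinates on the covering $\R^3$ of $\M$; they are
called $(t_1,\beta_1)$ in \cite{M}. The vector $\del_\tau$ has length $1$, and
the deck transformation is $\kappa(\tau,y)=(\tau+T,y+\varrho)$. The level sets
$\Sigma_\tau$ of $\tau$ are called \emph{slices}. Both $y$ and $w$ are
holomorphic coordinates on them.

A \emph{mini-holomorphic bundle} is a bundle with commuting operators
$D_\tau,D_{\bar y}$ that satisfy the Leibniz rule for
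$\del_\tau,\del_{\bar y}$. Its mini-holomorphic sections are those killed by
both. Given $(\nabla,\phi)$, put $P=\nabla_{\bar w}$ and
$Q=\frac i2(\nabla_t-i\phi)$, with formal adjoints $P^*,Q^*$, and define
\begin{equation}\label{eq:D}
 (1+|\lambda|^2)D_{\bar y}=P+\lambda Q^*,\qquad
 \tfrac i2(1+|\lambda|^2)D_\tau=Q-\lambda P^*-\bar\lambda(P+\lambda Q^*).
\end{equation}
Thus $D_\tau=\nabla_\tau-i\phi$. The monopole equation reads
$[P,Q]=[P,P^*]+[Q,Q^*]=0$, and it implies $[D_\tau,D_{\bar y}]=0$.

Let $\KK_p$ be the field of convergent Laurent series in $y^{-1/p}$, and let
$\ord f$ be the highest exponent of $y$ in $f$. An \emph{order function} on a
vector space over $\KK_p$, or over its completion, is a function of the form
\[
 \ord\Bigl(\sum f_ie_i\Bigr)=\max_i(\ord f_i+c_i)\qquad(c_i\in\R)
\]
for some basis $(e_i)$, which is then called \emph{orthogonal}. It is the same
thing as the filtration by the lattices $\mathcal P_a=\{\ord\le a\}$. Order
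functions pass to subspaces, completions, scalar extensions and exterior
powers, and any two differ by a bounded amount. A direct sum is orthogonal if
the order of a vector is the largest order of its components.

Let $E$ be a mini-holomorphic bundle on $\M\setminus Z$. A holomorphic section
near infinity on one slice extends by $D_\tau$-transport to a germ at infinity
on every slice, and $\Phi=\kappa^*$ acts on these germs. A \emph{filtered
bundle} consists of $E$, a $\KK_1$-space $V=\Phi V$ of such germs spanned by a
frame, and order functions $\ord_\tau$ $(\tau\in\R)$ on $V$ with
$\ord_\tau\Phi s=\ord_{\tau+T}s$. It is \emph{of Dirac type} if the transport
past each point of $Z$ is meromorphic in $y$.

Put $V_p=\KK_p\otimes V$, with completion $\Vh_p$. By the formal classification
of difference equations \cite{Tu,Pr,CF}, for suitable $p$ there is a unique
$\Phi$-stable decomposition
\begin{equation}\label{eq:formal}
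 \Vh_p=\bigoplus_d\Vh_d,\qquad
 d=\alpha y^{-\omega}\Bigl(1+\sum_{j=1}^{p-1}b_jy^{-j/p}\Bigr)
 \quad(\alpha\in\C^*,\ \omega\in\tfrac1p\Z),
\end{equation}
such that $\Phi$ has the matrix $d\cdot(1+O(y^{-1}))$ in some basis of $\Vh_d$.
We call these $d$ the \emph{exponents}. For $\varrho=0$ the statement follows
from the Jordan normal form.

\begin{df}
A filtered bundle is \emph{good} if the following hold for all $\tau$.
\begin{itemize}
\item[(G1)] The decomposition \eqref{eq:formal} is orthogonal for $\ord_\tau$.
\item[(G2)] $\ord_\tau(d^{-1}\Phi s-s)\le\ord_\tau s-1$ for $s\in\Vh_d$.
\item[(G3)] $\ord_\tau s=\ord_0s-\omega\tau/T$ for $s\in\Vh_d$.
\end{itemize}
\end{df}

Let $E$ be a good filtered bundle of Dirac type. A \emph{filtered subbundle} is
a mini-holomorphic subbundle $E'$ spanned near infinity by a subspace of $V$.
Call a section \emph{rational} if it is meromorphic on the slices and its germ
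at infinity lies in $V$, or in the relevant exterior power. For a rational
section $s\ne0$ of $\det E'$, let $n_\tau(s)$ be its number of zeros minus
poles on $\Sigma_\tau$. The parabolic degree of $E'|_{\Sigma_\tau}$ is
$n_\tau(s)-\ord_\tau s$, and
\begin{equation}\label{eq:deg}
 \deg E'=\frac1T\int_0^T\bigl(n_\tau(s)-\ord_\tau s\bigr)\,d\tau .
\end{equation}
If $\deg E=0$, then $E$ is \emph{stable} when $\deg E'<0$ for all
$0\ne E'\subsetneq E$. Direct sums of such bundles are \emph{polystable of
degree $0$}.

\subsection{The correspondence}

Given a monopole, let $V$ be the space of germs of polynomial growth, and put
\begin{equation}\label{eq:ord}
 \ord_\tau s=\limsup_{y\to\infty}\frac{\log|s(\tau,y)|_h}{\log|y|}.
\end{equation}

\begin{thm}[{Mochizuki \cite[Theorem 9.1.2]{M}}]\label{thm:main}
For all $T$, $Z$ and $\lambda$, this construction is a bijection from the
isomorphism classes of monopoles of GCK-type on $\M\setminus Z$ to the
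isomorphism classes of polystable good filtered bundles of Dirac type of
degree $0$.
\end{thm}

A \emph{parabolic difference module} is the same information read from one
period. It consists of a finite dimensional $\C(y)$-space $\mathbf V$ with a
bijection $\Phi$, semilinear for $y\mapsto y+\varrho$, and the following data:
\begin{itemize}
\item a $\C[y]$-lattice $L$;
\item for each $a\in\C$, numbers $0\le\tau_a^1<\dots<\tau_a^m<1$ and
 $\C[[y-a]]$-lattices $L_{a,0},\dots,L_{a,m}$, the first generated by $L$ and
 the last by $\Phi^{-1}L$, where $m=m(a)$ is $0$ for all but finitely many $a$;
\item an order function at infinity satisfying (G1) and (G2).
\end{itemize}
Indeed, let $\mathbf V$ be the space of rational sections of $E$. The slices
just below $0$ and $T$ give $L$ and $\Phi^{-1}L$. The points of $Z$ are the
$(T\tau_a^j,a)$, and the stalks on the segments between them give the
$L_{a,j}$. Conversely, the lattices define the bundle over one period, $\Phi$
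glues its ends, and (G1), (G3) recover $\ord_\tau$. Filtered subbundles
correspond to $\Phi$-stable subspaces. The integrand of \eqref{eq:deg} for $E$
has slope $T^{-1}\sum\omega\dim\Vh_d$ and jumps by the relative degrees of the
lattices, so
\[
 \deg E=\operatorname{par-deg}L+\sum_{a,j}(1-\tau_a^j)\deg(L_{a,j},L_{a,j-1})
 +\tfrac12\sum_d\omega\dim\Vh_d .
\]
This is the degree of a parabolic difference module in \cite{M}. The theorem
therefore has the following equivalent form.

\begin{cor}[{\cite[Corollary 9.1.4]{M}}]
Up to isomorphism, periodic monopoles of GCK-type correspond bijectively to
polystable parabolic $\varrho$-difference modules of degree $0$.
\end{cor}

\subsection{Outline and sources}

Three arguments replace the asymptotic analysis.
\begin{enumerate}
\item The kernels of polynomials in the monodromy have square integrable second
 fundamental forms. It follows that the monopole is abelian up to an error in
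 $L^2$ (\S\ref{ss:abelian}).
\item For every $\lambda$, such an error is small enough to compare $h$ with a
 flat metric on almost every slice, up to a factor $r^{o(1)}$
 (\S\ref{ss:slices}). This gives the filtered bundle.
\item Goodness follows from the subharmonicity of $\log|s|$ on large half-balls
 in $\R^3$ (\S\ref{s:good}).
\end{enumerate}
We never estimate the angles between eigenspaces or the rate of decay of the
curvature. In particular, we do not recover the finer asymptotic results of
\cite[Chapter 6]{M}.

The remaining arguments are short versions of known ones. The rank one models,
the passage from difference modules to $\lambda$-connections and the
computation of the degree by slices follow ideas of \cite{M}. The regular
models are those of \cite{S2}, and the use of the Chern--Weil formula on open
manifolds goes back to \cite{S1}. For existence we exhaust by Dirichlet
problems, as in \cite{NR,Mas}, and use the limiting argument of Uhlenbeck and
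Yau \cite{UY}. Item (2) is related to the prolongation theorems of
\cite{CG,Bi}. Item (3) borrows the usual proof of the Landau--Kolmogorov
inequality \cite{KR}. Apart from \eqref{eq:formal}, the results that we quote
are listed in \S\ref{ss:quoted}. All of them concern bounded domains.

\section{Preliminaries}

We fix conventions in \S\ref{ss:metrics}, state the quoted results in
\S\ref{ss:quoted}, and prove two elementary lemmas in \S\ref{ss:potential}.

\subsection{Metrics on mini-holomorphic bundles}\label{ss:metrics}

A mini-holomorphic bundle is the same as a circle-invariant holomorphic bundle
on the flat K\"ahler surface $S^1_\vartheta\times\M$, with the complex structure
given by $\lambda$. A metric $h$ determines a unique pair $(\nabla,\phi)$
satisfying \eqref{eq:D}, and the Chern connection is
$\DD=\nabla+\phi\,d\vartheta$. Let $\FF=F(\nabla)+\nabla\phi\wedge d\vartheta$ be
its curvature, and put $K=K_h=i\Lambda\FF$. The pair is a monopole exactly when
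$K=0$.

Put $\Delta=\del_t^2+4\del_w\del_{\bar w}$. On a line bundle,
$K=-\Delta\log|s|$ for any mini-holomorphic frame $s$. If $\Pi$ is the
orthogonal projection onto a mini-holomorphic subbundle $E'$, the Chern--Weil
formula is
\begin{equation}\label{eq:CW}
 K_{\det E'}=\tr(\Pi K)-\tfrac12|\DD\Pi|^2 .
\end{equation}
For a mini-holomorphic section $s\ne0$, and $\Pi$ the projection onto the line
that it spans, we have
\begin{equation}\label{eq:sub}
 \Delta\log|s|\ge\tfrac12|\DD\Pi|^2-\tr(\Pi K),\qquad
 \del_\tau\log|s|=\tr(i\phi\,\Pi).
\end{equation}
The inequality holds in the sense of distributions. It and \eqref{eq:CW} are
also valid on Riemann surfaces.

For two metrics on a bundle of rank $n$, put
\[
 \sigma(h,h')=\frac12\log\frac{\tr(h^{-1}h')+\tr(h'^{-1}h)}{2n}\ \ge0 .
\]
Up to bounded factors, $e^{2\sigma}$ is the best constant $C$ with
$C^{-1}h\le h'\le Ch$. Up to a constant, $\sigma$ is $\log|s|$ for the section
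\begin{equation}\label{eq:idid}
 s=(\mathrm{id},\mathrm{id})\quad\text{of}\quad
 \Hom((E,h),(E,h'))\oplus\Hom((E,h'),(E,h)).
\end{equation}
Hence
\begin{equation}\label{eq:sigma}
 \Delta\sigma(h,h')\ge-|K_h|-|K_{h'}| .
\end{equation}

If $h=h_0b$, then $\FF_h=\FF_{h_0}+\bar\del(b^{-1}\del_0b)$. If moreover $K_h=0$
and $0<\theta\le1$, we get the inequality of \cite[Lemma 4.1]{UY}:
\begin{equation}\label{eq:UY}
 \tfrac1{2\theta}\Delta\tr b^\theta-\tr(K_{h_0}b^\theta)
 =\langle b^{-1}\del_0b,\del_0b^\theta\rangle
 \ge|b^{-\theta/2}\del_0b^\theta|^2 .
\end{equation}
In an eigenbasis it reduces to
$0\le(a^\theta-c^\theta)/(a-c)\le a^{\theta-1}$ for $a,c>0$.

Finally, for any pair $(\nabla,\phi)$ the operator $P+\lambda Q^*$ is a
$\del_{\bar w}$-operator on each slice. When $[P,Q]=0$, the contracted curvature
of its Chern connection, which we call the \emph{slice curvature}, is
\begin{equation}\label{eq:slice}
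 K^\Sigma=2[P,P^*]-2|\lambda|^2[Q,Q^*],\qquad\text{where}\quad
 [Q,Q^*]=-\tfrac i2\nabla_t\phi .
\end{equation}
For a monopole it is a constant multiple of $\nabla_t\phi$.

\subsection{Quoted results}\label{ss:quoted}

\begin{itemize}
\item[(Q1)] \emph{Dirichlet problem} \cite[Theorem 1]{D}. For a holomorphic
 bundle on a compact connected K\"ahler manifold with non-empty boundary, every
 smooth metric over the boundary extends uniquely to a smooth metric with
 $K=0$. By uniqueness, circle-invariance is preserved.
\item[(Q2)] \emph{Interior estimate} (\cite[Proposition 1]{BS},
 \cite[Appendix C]{JW}). On a ball of fixed radius, let $h=h_0b$ satisfy
 $K_h=0$. Then bounds for $b^{\pm1}$, and for $\FF_{h_0}$ and its covariant
 derivatives, give bounds for all covariant derivatives of $b$ on the ball of
 half the radius.
\item[(Q3)] \emph{Weak subbundles} (\cite{UY}; see also \cite{Po}). An orthogonal
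 projection $\Pi\in W^{1,2}_{\rm loc}$ with $(1-\Pi)\bar\del\Pi=0$ is the
 projection onto a holomorphic subbundle outside an analytic set of codimension
 at least $2$. In our circle-invariant situation this set is empty.
\item[(Q4)] \emph{Dirac type singularities} \cite{Kr,CH,MY}. Near a point of $Z$,
 pull back by the Hopf map $\C^2\to\R^3$. A monopole lifts to an instanton on a
 punctured ball, and is by definition of Dirac type if the instanton extends
 over the origin. A mini-holomorphic bundle is of Dirac type if and only if its
 lift extends holomorphically. It is then locally a sum of line bundles that
 carry Dirac monopoles, with $\phi=im/(2\operatorname{dist})$, $m\in\Z$. Call a
 metric \emph{bounded at $Z$} if its lift is mutually bounded with a smooth
 metric of the extension. A monopole metric that is bounded at $Z$ is of Dirac
 type.
\end{itemize}

\subsection{Potential theory on the end}\label{ss:potential}

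Let $U=\{r\ge R\}\subset\C$, where $R\ge2$ is enlarged whenever necessary. The
\emph{end} is $(\R/T\Z)\times U$. Everything in this subsection also applies
when $U$ is replaced by a finite connected covering.

\begin{lem}\label{lem:flux}
Suppose that $\Delta u\ge f-k$ on the end, with $f\ge0$ continuous and
$k\in L^1$. If the mean of $u$ over $\{r=\rho\}$ is at most $C\log\rho$, then
$f\in L^1$.
\end{lem}

\begin{proof}
The flux of $u$ through $\{r=\rho\}$ is a positive constant times the derivative
of the mean with respect to $\log\rho$. If $\int f=\infty$, it tends to
$+\infty$.
\end{proof}

The Green function of $U$ is
$G(w,\zeta)=\frac1{2\pi}\log\frac{|w\bar\zeta-R^2|}{R|w-\zeta|}$. Its mean over
$\{r=\rho\}$ is $\frac1{2\pi}\log(\min(\rho,|\zeta|)/R)$. Hence, for continuous
$k\in L^1(U)$ with $k\ge0$, the potential $G[k]=\int G(\cdot,\zeta)k(\zeta)$ is
locally bounded, and its circle means are $O(\log r)$.

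\begin{lem}\label{lem:flat}
Let $(W,h)$ be a Hermitian holomorphic bundle on $U$. Let $h^\rho$ be the flat
metric on $\{R\le r\le\rho\}$ with boundary values $h$, given by {\rm(Q1)}.
Suppose that $\sigma(h,h^\rho)\le f$ on $\{R+1<r<\rho-1\}$ for all $\rho$, with
$f$ locally bounded. Then $W$ has a holomorphic frame on $\{r>R+1\}$ in which
$\sigma(h,\diag(r^{2c_i}))\le f$ for some $c_i\in\R$.
\end{lem}

\begin{proof}
Locally $h^\rho=g^*g$ with $g$ holomorphic, so by Montel's theorem a subsequence
converges to a flat metric. Its holonomy can be diagonalized, and a flat
Hermitian line bundle has a holomorphic frame of norm $r^c$.
\end{proof}

\section{Model monopoles around infinity}

We write down two families of exact solutions in \S\ref{ss:rankone} and
\S\ref{ss:regular}. In \S\ref{ss:model} we combine them into an approximate
solution on any good filtered bundle.

\subsection{Rank one}\label{ss:rankone}

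For an exponent $d$, put
\[
 \ell(\tau,y)=\int_0^{\tau/T}\log|d(y-\varrho u)|\,du,\qquad
 \tilde d(y)=\exp\int_0^1\log d(y+\varrho u)\,du=d(y)(1+O(y^{-1})).
\]
If $\varrho\ne0$ and $f'=\log d$, then $\ell=\Re((f(y)-f(x))/\varrho$.
Holomorphic functions of $x$ or of $y$ are harmonic, so $\ell$ is harmonic. For
$\varrho=0$ this is clear. Also
\begin{equation}\label{eq:ell}
 \ell|_{\tau=0}=0,\qquad \ell\circ\kappa=\ell+\log|\tilde d(y)| .
\end{equation}
Thus a mini-holomorphic frame $e_d$ with $\Phi e_d=\tilde de_d$ and
$|e_d|=e^\ell$ defines a monopole $L_d$ on the $p$-fold covering of the end. It
has $i\phi=T^{-1}\log|d(x)|$. So its slice curvature vanishes, and $\FF$ tends
to $0$ with all derivatives.

\subsection{Regular models}\label{ss:regular}

We write $O_*(f)$ for a function of $w$ whose derivatives of order $k$ are
$O(r^{-k}f)$ for all $k\ge0$.

\begin{lem}\label{lem:regular}
Let $c\in\R$, and let $A$ be a constant square matrix. On the trivial Hermitian
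bundle over the end there are a monopole and a frame $g=g(w)$ such that
\[
 D_{\bar y}g=0,\qquad TD_\tau g=-gA/x,\qquad
 g^{\pm1}=O_*\bigl(r^{\pm c}(\log r)^C\bigr).
\]
The coefficients of $\DD$ are $O_*(r^{-1})$, and $K^\Sigma=O((r\log r)^{-2})$.
\end{lem}

\begin{proof}
We may conjugate $A$ and take direct sums, so assume that $A$ is one Jordan
block. Take an irreducible $\mathfrak{sl}_2$-triple with $Y=X^*$, $[X,Y]=H$ and
$[H,X]=2X$. For $b\in\R$, $\beta\in\C$ and $\xi=\log r^2$, put
\[
 P=\del_{\bar w}+\frac1{\bar w}\Bigl(b+\frac H{2\xi}\Bigr),\qquad
 Q=\frac i2\del_t+\frac1w\Bigl(\beta+\frac X\xi\Bigr).
\]
Then $[P,Q]=0$ and $[Q,Q^*]=H/(r\xi)^2=-[P,P^*]$, so this is a monopole. Let
$S=H/2+\lambda Y$ and $N=X-\lambda H-\lambda^2Y=e^{\lambda Y}Xe^{-\lambda Y}$.
Since $[S,N]=N$, the frame $g=e^{-(b+\lambda\bar\beta)\xi}\xi^{-S}$ satisfies
\[
 (P+\lambda Q^*)g=0,\qquad
 (Q-\lambda P^*)g=g\,(\beta-2\lambda b-\lambda^2\bar\beta+N)/w .
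\]
The real linear map
$(b,\beta)\mapsto(b+\Re(\lambda\bar\beta),\ \beta-2\lambda b-\lambda^2\bar\beta)$
is injective, hence bijective. So $c$ and the eigenvalue of $A$ can be
prescribed.
\end{proof}

\subsection{An approximate solution}\label{ss:model}

Let $E$ be a good filtered bundle. By approximating orthogonal bases of the
$\Vh_d$, we find a basis $(e_i)$ of $V_p$ that is orthogonal for all $\ord_\tau$
with $0\le\tau\le T$. We call a metric $h$ \emph{adapted} if, in this frame,
\[
 \sigma\bigl(h,\diag(r^{2\ord_\tau e_i})\bigr)=o(\log r)
 \quad\text{uniformly for }0\le\tau\le T .
\]
The condition does not depend on the frame. It implies that
$|s|=r^{\ord_\tau s+o(1)}$ uniformly, for each non-zero $s\in\bigwedge^kV$. In
particular, $h$ then induces the given filtered bundle.

\begin{prop}\label{prop:model}
A good filtered bundle has an adapted metric $h_1$ on the end with
\[
 K=O(r^{-2-\epsilon})\ \ (\epsilon>0),\qquad K^\Sigma=O((r\log r)^{-2}),\qquad
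 \phi=O(\log r),
\]
and such that $\FF$ and all its covariant derivatives tend to $0$.
\end{prop}

\begin{proof}
\emph{Step 1: one exponent.} On $\Vh_d$ put $\Psi=\tilde d^{-1}\Phi$. By (G2),
the series $\Theta=\log\Psi$ in powers of $\Psi-1$ converges and lowers $\ord_0$
by at least $1$. Modulo any fixed order, the identity
$\Psi^m(fs)=f(y+m\varrho)\Psi^ms$ is polynomial in $m$. Its derivative at $m=0$
is $\Theta(fs)=f\Theta s+\varrho f's$.

Choose an orthogonal basis with orders $c_i\in(-1/p,0]$. In this basis
\[
 \Theta=\varrho\del_y+A/y+\hat\eta(y),\qquad \ord\hat\eta_{ij}+c_i-c_j<-1,
\]
where $A$ is constant and $A_{ij}=0$ unless $c_i=c_j$. Apply Lemma
\ref{lem:regular} to each block of $A$, with $c$ the corresponding $c_i$, and
let $g$ be the direct sum of the frames. Let $\eta$ be a truncation of
$\hat\eta$ at a high order, and put $\Gamma=A/y+\eta$. On the $p$-fold covering,
keep the metric and $D_{\bar y}$, but change $D_\tau$ so that
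$TD_\tau g=-g\Gamma(x)$. The change is a multiple of
$g\eta(x)g^{-1}=O_*(r^{-1-\epsilon})$. So $\FF$ changes by
$O_*(r^{-2-\epsilon})$, and the slice curvature is unchanged. The tensor product
with $L_d$ therefore satisfies the required estimates.

A section $e_d\otimes gf(\tau,x)$, with $f$ holomorphic in $x$, is
mini-holomorphic if $T\del_\tau f=(\varrho\del_x+\Gamma(x))f$, where $\del_\tau$
is now taken at fixed $x$. Since $\kappa$ fixes $x$, the operator
$\tilde d^{-1}\Phi$ of this model acts on $f(0,y)$ as
$\exp(\varrho\del_y+\Gamma)$. It agrees with $\Psi$ to as high an order as we
wish. The metric is adapted to the orders $c_i-\omega\tau/T$. For $\tau=0$ this
follows from the bounds on $g^{\pm1}$. For the other $\tau$ it follows from
\eqref{eq:sub}, because $i\phi=T^{-1}\log|d(x)|+O(r^{-1})$.

\emph{Step 2: descent.} The Galois group of $\KK_p/\KK_1$ permutes the $\Vh_d$.
Take one $d$ from each orbit, and let $\KK_{p(d)}$ be the fixed field of its
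stabilizer. By (G1), the completion of $V$ is the orthogonal sum of the
invariants of the stabilizers in these $\Vh_d$. Carry out Step 1 for each
summand over $\KK_{p(d)}$, and take the sum of the direct images on the end. We
obtain a model $(E',V')$ and a formal isomorphism of $V'$ with $V$. It preserves
every $\ord_\tau$ and commutes with $\Phi$ to high order.

\emph{Step 3: gluing.} Approximate this isomorphism by a convergent one,
$\iota$. If the approximations are of sufficiently high order, then
$\iota^{-1}\kappa^*\iota-1=O(r^{-3})$ for bounded $\tau$. This endomorphism is
mini-holomorphic, so by elliptic estimates on unit balls its covariant
derivatives are $O(r^{-3})$ too. Choose $\chi\in C^\infty_c(\R)$ with
$\sum_m\chi(\tau+mT)=1$. Then $\sum_m\chi(\tau+mT)(\kappa^m)^*\iota$ descends to
a smooth isomorphism $E'\to E$ over the end. It intertwines the operators
$D_{\bar y}$, and it intertwines the operators $D_\tau$ up to an error that is
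$O(r^{-3})$ with all derivatives. Let $h_1$ be the image of the model metric.
\end{proof}

\section{Periodic monopoles around infinity}\label{s:asymptotic}

\subsection{Statements}

In this section and the next, $(E,h,\nabla,\phi)$ is a monopole of rank $n$ on
the end with
\begin{equation}\label{eq:weak}
 \phi=O(\log r),\qquad\nabla_t\phi=O(1).
\end{equation}
Monopoles of GCK-type satisfy \eqref{eq:weak}. The following propositions are
proved in \S\ref{ss:abelian} and \S\ref{ss:slices}.

\begin{prop}\label{prop:abelian}
On a finite covering of the end, $(E,h)$ carries a pair $(\nabla',\phi')$ with
\[
 \DD-\DD'\in L^2,\qquad [P',Q']=[Q',Q'^*]=0,\qquad [P',P'^*]\in L^1 .
\]
\end{prop}

\begin{prop}\label{prop:slices}
Let $\lambda\in\C$. For almost every $\tau$, the bundle $E|_{\Sigma_\tau}$ has a
holomorphic frame near infinity in which
$\sigma(h,\diag(r^{2c_i}))=o(\log r)$ for some $c_i\in\R$.
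\end{prop}

\subsection{Proof of Proposition \ref{prop:abelian}}\label{ss:abelian}

Here we use the mini-holomorphic structure with $\lambda=0$, so that $\tau=t$.
Say that a flag of mini-holomorphic subbundles has \emph{finite energy} if
$\DD\Pi\in L^2$ for each member. Identify the successive quotients with
orthogonal complements. Finite energy then means that $\DD$ differs by an $L^2$
form from the sum of their Chern connections. In that case $K\in L^1$ on each
quotient, by the Gauss--Codazzi equation. Moreover, flags of finite energy in
the quotients refine the given flag to one of finite energy.

\emph{Step 1: a flag with scalar monodromy on the quotients.} Let $M$ be the
monodromy of $D_t$ around the circles. It is a mini-holomorphic automorphism
with $|M^{\pm1}|\le r^C$. Its characteristic polynomial is therefore meromorphic
at $w=\infty$. After passing to a covering, its roots $\mu_1,\dots,\mu_n$ are
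holomorphic functions on $U$ with $\log|\mu_j|=O(\log r)$.

Put $g_k=\prod_{j\le k}(M-\mu_j)$. Let $l$ be its generic rank, and let $\Pi$ be
the projection onto the subbundle given by the sheaf $\Ker g_k$. Then
$\bigwedge^lg_k$ is a non-zero mini-holomorphic section of
$\Hom(\det(E/\Ker g_k),\bigwedge^lE)$. By \eqref{eq:CW}, this bundle has
$K=-\frac12|\DD\Pi|^2\cdot\mathrm{id}$. Hence
\[
 \Delta\log\bigl|\textstyle\bigwedge^lg_k\bigr|\ge\frac12|\DD\Pi|^2,\qquad
 \log\bigl|\textstyle\bigwedge^lg_k\bigr|\le C\log r .
\]
By Lemma \ref{lem:flux}, the flag $(\Ker g_k)$ has finite energy. It ends with
$E$, and $M$ acts on its $k$-th quotient as $\mu_k$.

\emph{Step 2: a complete flag.} Let $W$ be one of the quotients, with monodromy
$\mu$. Transport from $t=0$ turns its metric into a family $h_t$ of metrics on
$W_0=W|_{t=0}$, with $h_{t+T}=|\mu|^2h_t$. Multiply $h_t$ by $|\mu|^{-2t/T}$.
This makes the family periodic. It changes neither the energy of a flag nor
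$K_W\in L^1$, because $t\log|\mu|$ is harmonic. By \eqref{eq:weak} and
\eqref{eq:sub}, we have $\sigma(h_t,h_0)\le C\log r$.

Let $h^\rho$ be the flat metrics of Lemma \ref{lem:flat} for $(W_0,h_0)$, and let
$k$ be the mean of $|K_W|$ over $t$. By \eqref{eq:sigma}, the mean $\bar\sigma$ of
$\sigma(h_t,h^\rho)$ over $t$ satisfies $\Delta\bar\sigma\ge-k$. It is at most
$C\log r$ on the boundary, so $\bar\sigma\le C\log r+G[k]$. With a larger $C$, the
same bound holds for $\sigma(h_0,h^\rho)$. Lemma \ref{lem:flat} now gives a
holomorphic frame $(v_i)$ of $W_0$ with
\[
 \log|v_1\wedge\dots\wedge v_j|_{h_t}\le C(\log r+G[k]).
\]
By \eqref{eq:CW} and Lemma \ref{lem:flux}, the flag of $W$ spanned by the $v_i$
has finite energy.

We thus obtain a complete flag $(E_j)$ of $E$ of finite energy. Its quotients
$L_j$ are line bundles with $K_{L_j}\in L^1$.

\emph{Step 3: removing the dependence on $t$.} Put $\varphi_j=i\phi_{L_j}$, a real
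function. Let $s$ be a local mini-holomorphic frame of
$\det E_j\subset\bigwedge^jE$. Since $\nabla_ts=i\phi s$,
\[
 \del_t(\varphi_1+\dots+\varphi_j)=\del_t^2\log|s|
 =\frac{\langle i(\nabla_t\phi)s,s\rangle}{|s|^2}
 +2\Bigl(\frac{|\phi s|^2}{|s|^2}-\frac{\langle i\phi s,s\rangle^2}{|s|^4}\Bigr)
 \ge-C .
\]
By periodicity, each $\varphi_j$ has uniformly bounded oscillation on the
circles.

Fix $L=L_j$ and $\varphi=\varphi_j$, and let a bar denote the mean over $t$.
Define $v$ by $\del_tv=\varphi-\bar\varphi$ and $\bar v=0$; it is bounded. For the
metric $h'=e^{-2v}h_L$, the Higgs field is given by $\bar\varphi$, which is
independent of $t$. So $\log|s|_{h'}$ is affine in $t$ for a mini-holomorphic
frame $s$. Then $K_{h'}$ is affine and periodic in $t$, hence independent of $t$.
As $K_{h'}=K_L+\Delta v$, it follows that $K_{h'}=\bar K_L\in L^1$ and
$\Delta v\in L^1$. Lemma \ref{lem:flux}, applied to
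$\Delta v^2=2|dv|^2+2v\Delta v$, shows that $dv\in L^2$.

Transport the pair of $h'$ to $(L,h_L)$ by the scalar isometry. The result
differs from the pair of $h_L$ by $O(|dv|)$. Let $(\nabla',\phi')$ be the direct
sum of these pairs. It is mini-holomorphic for $\lambda=0$, with
$\nabla'_t\phi'=0$ and $K'\in L^1$. These are the three assertions about
commutators. \qed

\subsection{Proof of Proposition \ref{prop:slices}}\label{ss:slices}

Identify a slice with $U$, and write $\nabla$, $\nabla'=\nabla-a$ for the Chern
connections that the two pairs induce on it. They have curvatures $F$, $F'$.
By \eqref{eq:slice}, $F$ is bounded. By Proposition \ref{prop:abelian},
\eqref{eq:slice} and Fubini's theorem, $a\in L^2$ and $F'\in L^1$ on a covering
of almost every slice. Fix such a slice.

Let $h^\rho$ be as in Lemma \ref{lem:flat}, and put $\sigma=\sigma(h,h^\rho)$. We
apply \eqref{eq:sub} to the section \eqref{eq:idid}. We keep the letters
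$F,F',a$ for the induced forms, whose norms are bounded independently of $\rho$
because $h^\rho$ is flat. We have
\[
 \tr(\Pi F)=\tr\bigl(\Pi(F'-a\wedge a)\bigr)+d\tr(\Pi a)-\tr(\nabla\Pi\wedge a).
\]
The last term is absorbed by $\frac12|\nabla\Pi|^2$ at the cost of $C|a|^2$.
After averaging over the deck group, we obtain on the annulus
\begin{equation}\label{eq:div}
 \Delta\sigma\ge-k+\dv Y,\qquad\|Y\|_{L^2}\le C,
\end{equation}
where $0\le k\in L^1(U)$ and $C$ do not depend on $\rho$.

Let $R+1<|w_0|<\rho-1$, and let $B$ be the unit disc around $w_0$. Let $\psi$
solve $-\Delta\psi=\pi^{-1}1_B$ on the annulus with boundary values $0$. Then
\[
 0\le\psi\le\psi_\infty:=G[\pi^{-1}1_B]\le C\log|w_0|,\qquad
 \int|d\psi|^2=\frac1\pi\int_B\psi\le C\log|w_0| .
\]
At each fixed point, $\psi_\infty$ stays bounded as $w_0\to\infty$. So
$\int\psi_\infty k=o(\log|w_0|)$ by dominated convergence. Since $F$ is bounded,
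we also have $\Delta\sigma\ge-C$. As $\sigma$ vanishes on the boundary,
\eqref{eq:div} gives
\[
 \sigma(w_0)-C\le\frac1\pi\int_B\sigma=-\int\psi\,\Delta\sigma
 \le\int\psi_\infty k+C\sqrt{\log|w_0|}=o(\log|w_0|),
\]
uniformly in $\rho$. Now apply Lemma \ref{lem:flat}. \qed

\section{The filtered bundle of a periodic monopole}\label{s:good}

\subsection{Statement}

\begin{thm}\label{thm:good}
If a monopole on the end satisfies \eqref{eq:weak}, then \eqref{eq:ord} defines
a good filtered bundle, and $h$ is adapted to it.
\end{thm}

We construct the filtered bundle and prove (G3) in \S\ref{ss:orders}. We prove
(G1) and (G2) for a dominant exponent in \S\ref{ss:dominant}, and for all
exponents in \S\ref{ss:all}.

\subsection{Growth orders}\label{ss:orders}

Call the slices of Proposition \ref{prop:slices} \emph{regular}. By
\eqref{eq:sub}, every mini-holomorphic section satisfies
\begin{equation}\label{eq:lip}
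 \bigl|\del_\tau\log|s|\bigr|\le C\log r .
\end{equation}
Hence polynomial growth on one slice implies polynomial growth on all slices,
locally uniformly in $\tau$. So $V=\Phi V$, and $V$ is spanned by the frame of
any regular slice.

On a regular slice, \eqref{eq:ord} is a limit, also for $s\in V_p$, and that
frame is orthogonal. Regular slices are dense. By \eqref{eq:lip}, the limit
therefore exists for all $\tau$, locally uniformly, and
$|\ord_\tau-\ord_{\tau'}|\le C|\tau-\tau'|$. Thus the sets $\{\ord_\tau\le a\}$
are lattices, and we have a filtered bundle. By continuity, the growth order on
$V_p$ is the scalar extension of that on $V$ for every $\tau$.

As $y_0\to\infty$, the subharmonic functions $\log|s(\tau,y+y_0)|/\log|y_0|$
converge locally uniformly to $\ord_\tau s$. So $\ord_\tau s$ is convex in
$\tau$, and by approximation this holds on $\Vh_p$. For $0\ne s\in\Vh_d$, the
numbers $\ord_{mT}s+m\omega=\ord_0(y^{m\omega}\Phi^ms)$ $(m\in\Z)$ are bounded, by
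\eqref{eq:formal}. The convex function $\ord_\tau s+\omega\tau/T$ is therefore
constant. This is (G3).

\subsection{A dominant exponent}\label{ss:dominant}

Fix a regular slice. After a translation in $t$, which does not affect
\eqref{eq:formal}, we may assume that it is $\Sigma_0$. Write $\ord=\ord_0$.

For exponents $d,d'$, the function $\log|d'/d|$ either vanishes identically or
has a leading term that is non-zero on all but finitely many rays. So there is a
narrow sector $S$ at infinity, with a fixed branch of $y^{1/p}$, on which the
exponents are totally preordered by their absolute values. Call $d$
\emph{dominant} if $|d'/d|\le1+O(|y|^{-1})$ on $S$ for every exponent $d'$.

\begin{lem}\label{lem:dominant}
If $d$ is dominant, then $\Vh_d$ satisfies {\rm(G2)} and is orthogonal to the
sum of the other $\Vh_{d'}$.
\end{lem}

\begin{proof}
Put $\Psi=\tilde d^{-1}\Phi$ and $\N=\Psi-1$.

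\emph{Step 1: the powers of $\Psi$.} Let $0\ne s\in V_p$ and $0<\theta<1$. We claim
that, as $y_0\to\infty$ on the central ray of $S$,
\begin{equation}\label{eq:power}
 |\Psi^ms|(0,y_0)\le|y_0|^{\ord s+o(1)}
 \quad\text{uniformly for }0\le m\le2|y_0|^\theta .
\end{equation}
Let $\Omega$ be the part $\{\tau\ge0\}$ of the ball in $\R^3$ with centre
$(0,y_0)$ and radius $\delta|y_0|$. For small $\delta$, both $x$ and $y$ map
$\Omega$ into one disc contained in $S$. Then $s$ extends to $\Omega$ by transport,
and $u=\log|s|-\ell$ is subharmonic there. By \eqref{eq:ell},
\begin{equation}\label{eq:shift}
 u\circ\kappa^m=\log|\Psi^ms|-\ell .
\end{equation}
On the flat face of $\Omega$ we have $u\le(\ord s+o(1))\log|y_0|$.

Approximate the bases of \eqref{eq:formal} by a basis $e$ of $V_p$. The matrix of
$\Psi$ in this basis is $B=\diag(d'/d)+O(y^{-1})$, so $\|B\|\le1+C/|y|$ on $S$. If
$s=ef$, then
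\[
 \Psi^ms=e\,B(y)B(y+\varrho)\cdots B(y+(m-1)\varrho)\,f(y+m\varrho).
\]
Every point of $\Omega$ is the image under some $\kappa^m$, with $m=O(|y_0|)$, of a
point with $0\le\tau<T$. For these $m$ the product of matrices is bounded. So
\eqref{eq:shift} gives $u\le C\log|y_0|$ on all of $\Omega$.

At distance $O(|y_0|^\theta)$ from the centre, the curved part of $\del\Omega$ has
harmonic measure $o(1)$. Hence $u\le(\ord s+o(1))\log|y_0|$ there. At the points
$\kappa^m(0,y_0)$ this is \eqref{eq:power}.

\emph{Step 2: a three-term inequality.} Evaluate the identity
\[
 m\N s=\Psi^ms-s-\sum_{j=0}^{m-2}(m-1-j)\Psi^j\N^2s
\]
at $(0,y_0)$, with $m=\lceil|y_0|^\theta\rceil$. Applying \eqref{eq:power} to $s$ and
to $\N^2s$, we obtain
\begin{equation}\label{eq:three}
 \ord\N s+\theta\le\max(\ord s,\ \ord\N^2s+2\theta).
\end{equation}
The case $m=1$ of \eqref{eq:power} gives $\ord\N s\le\ord s$. Both inequalities
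extend to $\Vh_p$ by approximation. We deduce, for $0\le\gamma\le1$,
\begin{equation}\label{eq:key}
 \sup_{k\ge0}\,(\ord\N^ks+k\gamma)<\infty
 \quad\Longrightarrow\quad\ord\N s\le\ord s-\gamma .
\end{equation}
Indeed, let $\gamma>0$. Choose $0<\theta<\gamma$ so that the finite numbers among
$a_k=\ord\N^ks+k\theta$ are distinct. Since $a_k\to-\infty$, the sequence has a
strict maximum. By \eqref{eq:three} it is at $k=0$, so $a_1\le a_0$. Now let
$\theta\to\gamma$.

\emph{Step 3: conclusion.} Put $\Vh^1=\Vh_d$. For
$\gamma\in\{0,\frac1p,\dots,\frac{p-1}p\}$, let $\Vh^\gamma$ be the sum of the
$\Vh_{d'}$ with $\ord(d'/d-1)=-\gamma$. By dominance, $\Vh_p=\bigoplus\Vh^\gamma$.
Let $\nu$ be the order function for which the bases of \eqref{eq:formal} form an
orthogonal basis with all orders $0$. In these bases $\N=(d'/d-1)+O(y^{-1})$. So
on $\Vh^\gamma$ it lowers $\nu$ by at least $\gamma$. As $\nu-\ord$ is bounded,
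\eqref{eq:key} shows that it also lowers $\ord$ by at least $\gamma$. For
$\gamma=1$ this is (G2), since $\tilde d/d=1+O(y^{-1})$.

Let $\gamma<1$. In $\Vh^\gamma$, the operator $\N$ maps $\{\nu\le b\}$ bijectively
onto $\{\nu\le b-\gamma\}$. For $b\ll a$ it therefore induces an injection
\[
 \{\ord\le a\}/\{\nu\le b\}\longrightarrow
 \{\ord\le a-\gamma\}/\{\nu\le b-\gamma\}.
\]
Multiplication by $y^{-\gamma}$ shows that the two sides have the same finite
dimension. The injection is thus onto, and $\N$ lowers $\ord$ by exactly
$\gamma$ on $\Vh^\gamma$.

Now let $s=\sum s_\gamma$, and let $\gamma$ be minimal with $s_\gamma\ne0$. If
$\gamma<1$, then for large $k$
\[
 \ord s_\gamma-k\gamma=\ord\N^ks_\gamma=\ord\N^ks\le\ord s-k\gamma,
\]
where the inequality comes from \eqref{eq:key}. Hence $\ord s_\gamma\le\ord s$.
Subtracting $s_\gamma$ and repeating, we reach $\ord s_1\le\ord s$. This is the
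asserted orthogonality.
\end{proof}

\subsection{End of the proof}\label{ss:all}

Number the exponents so that $|d_1|\ge|d_2|\ge\cdots$ on $S$. Put
$A=\bigoplus_{i<j}\Vh_{d_i}$ and $A'=\bigoplus_{i\ge j}\Vh_{d_i}$, and assume by
induction on $j$ that they are orthogonal. Let $k=\dim A$, and let $v$ span
$\det A$. Then $\Phi v=d_A(1+O(y^{-1}))v$, where $d_A$ is the product of the
exponents of $A$ with multiplicities.

The monopole $\bigwedge^{k+1}E$ satisfies \eqref{eq:weak}, and $\Sigma_0$ is
regular for it. Modulo factors $1+O(y^{-1})$, its exponents are products of
$k+1$ exponents of $E$, and $d_Ad_j$ is dominant among them. For $i\ge j$, the map
$s\mapsto v\wedge s$ sends $\Vh_{d_i}$ into the summand with exponent $d_Ad_i$.
Also $\ord(v\wedge s)=\ord v+\ord s$ for $s\in A'$. Lemma \ref{lem:dominant} for
$\bigwedge^{k+1}E$ thus shows that $\Vh_{d_j}$ satisfies (G2) and is orthogonal to
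$\bigoplus_{i>j}\Vh_{d_i}$. This completes the induction.

So (G1) and (G2) hold on regular slices, and by continuity on all slices. The
estimate that defines adaptedness holds on each regular slice, and
\eqref{eq:lip} makes it uniform. Theorem \ref{thm:good} follows. \qed

\section{Global periodic monopoles}

We express degrees as curvature integrals in \S\ref{ss:degree}. In
\S\ref{ss:unique} we show that the map of Theorem \ref{thm:main} is well defined
and injective, and in \S\ref{ss:exist} that it is surjective.

\subsection{The degree of a filtered subbundle}\label{ss:degree}

\begin{lem}\label{lem:degree}
Let $E$ be a good filtered bundle of Dirac type. Let $h$ be adapted and bounded
at $Z$, with $K\in L^1$. Then every filtered subbundle $E'$ satisfies
\[
 2\pi T\deg E'=\int_{\M\setminus Z}\Bigl(\tr(\Pi K)-\tfrac12|\DD\Pi|^2\Bigr).
\]
\end{lem}

\begin{proof}
The right side is $\int K_L\in[-\infty,\infty)$, where
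$L=\det E'\subset\bigwedge^kE$.

Near a point of $Z$, write the metric of $L$ as $e^{2u}$ times that of a Dirac
monopole. The lifted inclusion of $L$ extends over the origin of $\C^2$ by
Hartogs' theorem. So $u$ lifts to $\log|f|+O(1)$, with $f\not\equiv0$ a
holomorphic vector-valued function. The mean $\bar u(\delta)$ of $u$ over the
sphere of radius $\delta$ is therefore $O(|\log\delta|)$. Since $\Delta u=-K_L$ is
bounded below by an integrable function, the flux $4\pi\delta^2\bar u'(\delta)$ has
a limit in $[-\infty,\infty)$ as $\delta\to0$. This limit must be $0$. Hence we
can cut $u$ off near $Z$ without changing $\int K_L$.

Now $\del_t\phi_L=O(\operatorname{dist}^{-2})$ is integrable near $Z$. Let $s\ne0$
be a rational section of $L$. If $\Delta_\Sigma$ is the Laplacian of a slice in
the coordinate $w$, then
\[
 \Delta=\Delta_\Sigma+(1+|\lambda|^2)\,\del_t\del_\tau .
\]
The function $\del_\tau\log|s|=i\phi_L$ is periodic in $t$, so its $t$-derivative
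has integral $0$ over $\{r\le\rho\}$. Let $m_\tau(\rho)$ be the mean of $\log|s|$
over the circle $\{r=\rho\}$ in $\Sigma_\tau$. For large $\rho$, Green's formula
on the slices gives
\[
 \int_{r\le\rho}K_L=2\pi\int_0^Tn_\tau(s)\,d\tau
 -2\pi\frac{d}{d\log\rho}\int_0^Tm_\tau(\rho)\,d\tau .
\]
The left side has a limit as $\rho\to\infty$, and
$m_\tau(\rho)/\log\rho\to\ord_\tau s$ uniformly. By l'H\^opital's rule the limit is
$2\pi T\deg E'$.
\end{proof}

\subsection{Polystability and uniqueness}\label{ss:unique}

\begin{prop}\label{prop:unique}
The filtered bundle of a monopole of GCK-type is good, of Dirac type and
polystable of degree $0$. It determines the monopole up to isomorphism.
\end{prop}

\begin{proof}
By Theorem \ref{thm:good} and (Q4), it is good and of Dirac type, and Lemma
\ref{lem:degree} applies with $K=0$. So $\deg E=0$ and $\deg E'\le0$. If
$\deg E'=0$, then $\DD\Pi=0$, and the monopole is the orthogonal sum of monopoles
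of GCK-type on $E'$ and $E'^\perp$. Polystability follows by induction on the
rank.

Let $h$ and $h'=hb$ be two such monopole metrics with the same filtered bundle.
The function $\sigma(h,h')$ is subharmonic and bounded near $Z$, so it extends to
a subharmonic function on $\M$. It is $o(\log r)$ because both metrics are
adapted. Comparison with $\epsilon\log r$ shows that it attains its maximum, so
it is constant. By \eqref{eq:UY}, $\tr b$ and $\tr b^{-1}$ are subharmonic. Their
sum is constant, so \eqref{eq:UY} gives $\DD b=0$. Then $b^{1/2}$ is a
mini-holomorphic isometry $(E,h')\to(E,h)$, that is, an isomorphism of monopoles.
\end{proof}

\subsection{Existence}\label{ss:exist}

\begin{prop}\label{prop:exist}
A stable good filtered bundle of Dirac type of degree $0$ has an adapted metric
that defines a monopole of GCK-type.
\end{prop}

\begin{proof}
\emph{Step 1: Dirichlet problems.} Let $n$ be the rank. Extend the metric $h_1$ of
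Proposition \ref{prop:model} to $\M\setminus Z$, so that it is a sum of Dirac
monopoles near $Z$. By Lemma \ref{lem:degree}, $\int\tr K_{h_1}=0$.

The Laplacian of $\M$ has a fundamental solution that is
$(2\pi T)^{-1}\log r+O(1)$ at infinity. Let $f$ be its convolution with
$n^{-1}\tr K_{h_1}=O(r^{-2-\epsilon})$. This function is bounded, because the
integral vanishes and $|\log(1+|w-w'|)-\log(1+|w|)|\le\log(1+|w'|)$. Put
$h_0=e^{2f}h_1$. Then $K_0=K_{h_0}$ is trace-free, vanishes near $Z$ and is
$O(r^{-2-\epsilon})$.

On $\M_\rho=\{r\le\rho,\ \operatorname{dist}(\cdot,Z)\ge1/\rho\}$, let $h_0b_\rho$
be the monopole metric with $b_\rho=1$ on the boundary, given by (Q1). Since
$\log\det b_\rho$ is harmonic, $\det b_\rho=1$. We claim that
$m_\rho=\max\tr b_\rho$ stays bounded as $\rho\to\infty$.

\emph{Step 2: a limiting projection.} Suppose that $m_\rho\to\infty$ along a
sequence, and put $u_\rho=b_\rho/m_\rho\le1$. By \eqref{eq:sub},
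$\Delta\log\tr u_\rho\ge-2|K_0|$. Let $\chi$ be a smooth function that vanishes
near $Z$ and equals $Cr^{-\epsilon}$ for large $r$, with $C$ large. Then
$\log\tr u_\rho+\chi$ is subharmonic outside a fixed compact subset of
$\M\setminus Z$. Its boundary values tend to $-\infty$ while its maximum is
bounded below, so the maximum is attained in that subset. By the mean value
inequality, $\int\tr u_\rho$ over a slightly larger compact set is bounded away
from $0$.

Since $\det b_\rho=1$, the function $\tr u_\rho^\theta$ attains its minimum at
every boundary point. Integration of \eqref{eq:UY} therefore gives
\begin{equation}\label{eq:energy}
 \int_{\M_\rho}|\del_0u_\rho^\theta|^2
 \le\int_{\M_\rho}|u_\rho^{-\theta/2}\del_0u_\rho^\theta|^2
 \le-\int_{\M_\rho}\tr(K_0u_\rho^\theta)\le C .
\end{equation}
Along a subsequence, $u_\rho\to u$ weakly in $W^{1,2}_{\rm loc}$ and almost
everywhere, with $u\ne0$ and $\det u=0$. Let $\Pi$ be the projection onto
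$\Ker u$, so that $u^\theta\to1-\Pi$ as $\theta\to0$. Let first $\rho\to\infty$ and
then $\theta\to0$ in \eqref{eq:energy}. Since $\tr K_0=0$, we obtain
\begin{equation}\label{eq:destab}
 \tfrac12\int|\DD_0\Pi|^2=\int|\del_0\Pi|^2\le\int\tr(\Pi K_0).
\end{equation}
The function $\tr\Pi\in W^{1,2}_{\rm loc}$ takes integer values, so it is a constant
$k$, with $0<k<n$.

By \eqref{eq:energy} with $\theta=1$, we have $\del_0u=u^{1/2}\xi$ for some
$\xi\in L^2$. Hence $\Pi\,\del_0u=0$. Differentiating $\Pi u=0$ gives
$(\del_0\Pi)u=0$, so $(\del_0\Pi)(1-\Pi)=0$. The adjoint equation is
$(1-\Pi)\bar\del\Pi=0$. By (Q3), $\Pi$ is the projection onto a mini-holomorphic
subbundle $E'$.

\emph{Step 3: $E'$ is a filtered subbundle.} Choose a slice on which $\DD_0\Pi$ is
square integrable near infinity. The slice curvature of $h_1$ is integrable. By
\eqref{eq:CW}, so is the curvature of the metric that $h_1$ induces on
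$\det E'$. Correcting this metric by the Green potential of its curvature makes
it flat. So $\det E'$ has a holomorphic frame $v$ near infinity for which the
circle means of $\log^+|v|$ are $O(\log r)$.

The same is then true of $\log^+|f_I|$ for the coordinates $f_I$ of $v$ in a basis
of $\bigwedge^kV$. By the mean value inequality on discs of radius $r/2$, the $f_I$
have polynomial growth. Thus $v\in\bigwedge^kV$, and $E'$ is a filtered subbundle.
Lemma \ref{lem:degree} and \eqref{eq:destab} give $\deg E'\ge0$. This contradicts
stability and proves the claim.

\emph{Step 4: the GCK condition.} Now $b_\rho^{\pm1}$ are uniformly bounded. By (Q2),
a subsequence of the solutions converges to a monopole metric $h=h_1b$ with
$b^{\pm1}$ bounded. It is adapted, and it is of Dirac type by (Q4).

By \eqref{eq:UY} with $\theta=1$ and Lemma \ref{lem:flux}, $\DD_1b\in L^2$ on the
end. By (Q2), all covariant derivatives of $b$ are bounded there. Interpolation on
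unit balls shows that $\DD_1b$ and its first derivatives tend to $0$ at infinity.
Since $\DD_h=\DD_1+b^{-1}\del_1b$, Proposition \ref{prop:model} gives $\FF_h\to0$
and $\phi_h=O(\log r)$.
\end{proof}

For a polystable bundle, take the direct sum of the monopoles of its stable
summands. Together with Proposition \ref{prop:unique}, this proves Theorem
\ref{thm:main}. \qed

\begin{rem}
The proof of Proposition \ref{prop:unique} uses only \eqref{eq:weak} at infinity.
Consequently a monopole on $\M\setminus Z$ with Dirac type singularities,
$\phi=O(\log r)$ and $\nabla_t\phi$ bounded at infinity is automatically of
GCK-type.
\end{rem}

\end{document}
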